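# Exact Error Bounds for Concurrent Probabilistic Programs under Partially Informed Schedulers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present Lateris, a higher-order concurrent separation logic for bounding error probabilities when the scheduler has only partial knowledge of the threads' local states. Lateris extends the Coneris logic of Li et al., whose adequacy theorem concerns schedulers that see the whole configuration. It is parameterized by a *view*, which specifies what the scheduler observes of each thread. For every view we prove adequacy. For programs without arrays or ghost code we also prove the converse: the least provable error bound is exactly the worst-case error probability. Every Coneris triple remains valid. For every $\delta>0$, there is a program with a Lateris bound below $\delta$ for which Coneris proves no bound below $1$. The main new rule postpones the distribution of error credits from the step that draws a sample to the step that publishes it. All proofs are given on paper and have not been mechanized.

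## 1 Introduction

Many randomized concurrent algorithms work because the scheduler does not know the outcome of a coin until a thread acts on it. A scheduler that can inspect local variables can hold back a thread until its sample does the most damage. The error probability of an algorithm therefore depends on what the scheduler observes.

Coneris [Li et al. 2025] is a logic for error bounds of higher-order concurrent programs. Its adequacy theorem says that a proof of $\{↯\varepsilon\}\,e\,\{\varphi\}$ bounds the probability of a result violating $\varphi$ by $\varepsilon$, even if the scheduler sees every thread in full. Consequently, Coneris cannot prove a bound that relies on the privacy of a coin. Its authors leave restricted schedulers as their first direction for future work.

Other results cover parts of this problem. Completeness theorems for Iris-based logics [Hostert et al. 2026; Liu 2026] determine what existing logics can prove, but cannot improve a bound that a fully informed scheduler attains. The logics for oblivious adversaries of Fan et al. [2025] and Chen et al. [2026] treat first-order languages. Elton [Li et al. 2026b] supports delayed sampling in higher-order programs, but is sequential.

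In this paper, we extend the adequacy theorem of Coneris to a family of scheduler classes and show that the extension is exact. Our schedulers see the entire heap and a chosen abstraction of each thread. The logic reasons about a *belief*: a distribution over expressions that the scheduler cannot tell apart. Beliefs about different threads stay independent, however the threads interact. This lets us keep thread-local proofs, together with the invariants, ghost state and presampling tapes of Coneris.

**Contributions.**

- An adequacy theorem for every view (Theorem 4.1). The finest view recovers both the adequacy and the safety theorem of Coneris.
- A matching completeness theorem for every view (Theorem 4.2). To our knowledge, no earlier higher-order concurrent logic is sound and complete for partially informed schedulers.
- An embedding of Coneris, and a separation from it by a gap arbitrarily close to $1$ (Theorems 4.3 and 4.4).
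- A form of randomized logical atomicity in which sampling and updating form a single action, and a modular proof of the tight bound for a conciliator.

**Outline.** Section 2 explains the approach on an example, and Section 3 defines the schedulers. Section 4 states the main theorems and the rules, which Sections 5 and 6 apply. Sections 7 and 8 prove soundness and completeness. Sections 9 and 10 discuss related work and limitations.

## 2 Motivation and Technical Challenges

**Error credits.** The assertion $↯\varepsilon$, introduced in Eris [Aguirre et al. 2024], is permission to fail with probability $\varepsilon$. Credits split additively, and $↯1$ is contradictory. The expression $\mathsf{rand}\ N$ samples uniformly from $\{0,\dots,N\}$. At this step, a proof may exchange $↯\mathbb E[F]$ for $↯F(x)$, where $x$ is the outcome. In the examples, $N\ge1$, $p=1/(N+1)$ and $q=1-p$.

**Sampling too early.** Consider a lazily initialized random cell without a lock:

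```
get r  ≜  cas r (-1) (rand N); !r
race   ≜  let r = ref (-1) in fork (get r); ...; fork (get r); get r
```

Suppose `race` contains $n$ calls to `get`. One expects it to return $0$ with probability at most $p$. A fully informed scheduler, however, can let all threads sample and then run one that holds $0$ first. It achieves probability $1-q^n$.

The natural invariant for the bound $p$ is

$$I\triangleq(r\mapsto-1 * ↯p)\ \lor\ (\exists x>0.\ r\mapsto x).$$

The credit should go to the thread whose `cas` succeeds. In Coneris it must be spent no later than the `rand`, when that thread is not yet known.

**Distributing credits late.** In Lateris we execute the `rand` without learning its result. The goal then concerns the uniform distribution over the expressions $\mathsf{cas}\ r\ (-1)\ x$. We open $I$ around this step *before* we learn $x$. In the first disjunct, we spend $↯p$ with $F(x)=[x=0]$ to exclude $0$. In the second, the `cas` fails and needs no credit. Thus $I$ is preserved, and we obtain

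$$\{↯p\}\ \mathsf{race}\ \{x.\ x\neq0\}$$

for every $n$. Section 4.2 gives the two rules used here, wp-hide and wp-late.

**Keeping proofs local.** In general, hidden samples affect control flow, and each heap access can leak part of a thread's state. The scheduler's knowledge is then a distribution over whole thread pools. Local proofs remain possible because a step depends only on the moving thread and the shared state. Conditioning on what the step shows therefore changes only that thread's distribution (Lemma 7.3).

## 3 Preliminaries

### 3.1 The Language

We use discrete subdistributions. We write $|\mu|$ for the mass of $\mu$, $\delta_x$ for a point mass, and $[A]$ for the indicator of $A$.

The language is ConcRandML [Li et al. 2025], a call-by-value language with recursive functions, higher-order references, arrays, `rand`, `fork`, and atomic instructions such as `cas` and `faa`. A state $\sigma$ is a finite map giving the contents of locations and of presampling tapes. Tapes are ghost state for future samples [Gregersen et al. 2024], and schedulers cannot read them. Allocation returns a fresh location determined by the state.

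The subdistribution $\mathsf{step}(e,\sigma)$ ranges over triples $(e',\sigma',\vec f)$, where $\vec f$ lists the forked threads. It has two standard properties.

- **(L1)** It has finite support and mass $0$ or $1$. No step removes a location or a tape.
- **(L2)** If $e$ is not a value and $K$ is an evaluation context, then $K[e]$ is not a value, and $\mathsf{step}(K[e],\sigma)$ is the image of $\mathsf{step}(e,\sigma)$ under $e'\mapsto K[e']$.

A non-value is *atomic* if all its successors are values. An expression is *plain* if it uses no tapes, no arrays, and no arithmetic or ordering on locations.

### 3.2 Views and Schedulers

**Definition 3.1.** A *view* is an equivalence relation $\sim$ on expressions such that:

1. each value is equivalent only to itself;
2. $e\sim e'$ implies $K[e]\sim K[e']$;
3. $\sim$ is invariant under permutations of locations.

The finest view is equality. The coarsest identifies all non-values. Between them lies the *shape view*, which identifies two non-values when they agree after erasing integer, Boolean and location literals. All our examples use the shape view.

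Fix a view. A configuration is a pair $\rho=(\vec e,\sigma)$, and $|\rho|$ is its number of threads. The scheduler observes

$$\mathsf{obs}_m(\vec e,\sigma)=\big(\mathsf{heap}(\sigma);\ [e_0]_\sim,\dots,[e_{m-1}]_\sim;\ e_m,e_{m+1},\dots\big).$$

Here $m$ is the number of threads before the preceding step, and initially $m=0$. So the scheduler sees the heap, the class of each existing thread, and the full code of each newly forked thread.

A *$\sim$-scheduler* $\zeta$ has a countable set of internal states. It maps an internal state $\xi$ and an observation to a probability distribution over pairs $(\xi',j)$, where $j$ is a thread index. The equality view gives exactly the Coneris schedulers of mass $1$. Oblivious schedulers, which ignore their observations, are $\sim$-schedulers for every view.

An index $j$ is *idle* if thread $j$ is absent or is a value. In that case, let $\mathsf{next}(\rho,j)=\delta_\rho$. Otherwise, $\mathsf{next}(\rho,j)$ applies $\mathsf{step}$ to thread $j$ and appends the forked threads.

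Given a predicate $\varphi$ on values, call $\rho$ *bad* if thread $0$ is a value violating $\varphi$. For a fixed $\zeta$, define

$$\begin{aligned}
\mathsf{fail}_0(\xi,m,\rho)&=[\rho\text{ is bad}],\\
\mathsf{pick}_n(\xi,j,\rho)&=1-|\mathsf{next}(\rho,j)|+\mathbb E_{\rho'\leftarrow\mathsf{next}(\rho,j)}\,\mathsf{fail}_n(\xi,|\rho|,\rho'),\\
\mathsf{fail}_{n+1}(\xi,m,\rho)&=\mathbb E_{(\xi',j)\leftarrow\zeta(\xi,\mathsf{obs}_m\rho)}\,\mathsf{pick}_n(\xi',j,\rho).
\end{aligned}$$

Thus $1-\mathsf{fail}_n$ is the probability of completing $n$ steps in a configuration that is not bad. The *worst-case error* is

$$\mathsf{Err}_\sim(e,\varphi)=\sup_{\zeta,\xi,\sigma,n}\mathsf{fail}_n(\xi,0,([e],\sigma)).$$

This counts wrong results and stuck executions together. It also counts a background thread that gets stuck after thread $0$ has returned. The Coneris semantics stops at that point, although its fork rule still requires such threads to be safe.

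### 3.3 Beliefs

A *belief* $\mu$ is a finitely supported probability distribution on a single $\sim$-class. We identify an expression $e$ with the belief $\delta_e$. A belief is either a value or is supported on non-values. Its image $K[\mu]$ under an evaluation context is again a belief.

Let $\mathsf{step}(\mu,\sigma)=\sum_e\mu(e)\,\mathsf{step}(e,\sigma)$. A *splitting* of $(\mu,\sigma)$ is a finite decomposition

$$\mathsf{step}(\mu,\sigma)=\sum_i p_i\cdot\mu_i\otimes\delta_{\sigma_i}\otimes\delta_{\vec f_i},$$

where each $p_i$ is positive and each $\mu_i$ is a belief. Its *cost* for budgets $\varepsilon_i\ge0$ is

$$\Big(1-\sum_i p_i\Big)+\sum_i p_i\varepsilon_i.$$

The first term is the probability that the thread is stuck.

## 4 Logic

### 4.1 Introduction to Lateris

Lateris has the assertions of Coneris, and hence those of Iris [Jung et al. 2018]. We write $\triangleright$ for the later modality and $\Box$ for persistence. The update modality from invariant mask $E_1$ to $E_2$ is $\Rrightarrow_{E_1,E_2}$, and the probabilistic update modality of Coneris is $\mathsf{pupd}_E$. Update modalities extend as far right as possible. We write a repeated mask once and omit the full mask $\top$.

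The new assertion is $\mathsf{wp}_E\ \mu\ \{\Phi\}$, where $\mu$ is a belief. It is defined in Section 7. Triples are given by

$$\{P\}\ e\ \{\Phi\}_E\triangleq\Box\,(P\mathrel{-\!\!*}\mathsf{wp}_E\ e\ \{\Phi\}).$$

The first three theorems hold for every view, every predicate $\varphi$ of the metalogic, and every $\varepsilon\in[0,1]$.

**Theorem 4.1 (Adequacy).** *If $\{↯\varepsilon\}\,e\,\{\varphi\}$ is provable, then $\mathsf{Err}_\sim(e,\varphi)\le\varepsilon$.*

**Theorem 4.2 (Completeness).** *Let $e$ be plain and contain no location literals, and let $\varphi$ be invariant under permutations of locations. Then*

$$\{↯\varepsilon\}\ e\ \{\varphi\}\text{ is provable}\iff\mathsf{Err}_\sim(e,\varphi)\le\varepsilon.$$

As usual, completeness is relative to the metalogic: a derivation may use any true pure proposition. The theorem covers higher-order state, dynamic allocation, unboundedly many threads, and nontermination.

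**Theorem 4.3 (Embedding).** *The Coneris weakest precondition for $e$, $E$ and $\Phi$ entails $\mathsf{wp}_E\ e\ \{\Phi\}$.*

**Theorem 4.4 (Separation).** *For every $\delta>0$, there is a program $e$ such that $\{↯\varepsilon\}\,e\,\{v.\ v=\mathsf{true}\}$ is provable in Lateris with the shape view for some $\varepsilon<\delta$, but is provable in Coneris for no $\varepsilon<1$.*

Theorems 4.1 and 4.3, with the equality view, imply the adequacy and safety theorems of Coneris. Indeed, the two semantics agree until thread $0$ returns, and a wrong result remains a failure afterwards. So $\mathsf{fail}_n$ bounds the sum of the two $n$-step probabilities that those theorems bound separately. Coneris adequacy also allows schedulers of mass below $1$. Assigning their missing mass arbitrarily can only increase the probability of a wrong result.

### 4.2 Rules of Lateris

**Structural rules.** The familiar rules extend from expressions to beliefs.

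- **wp-val.** $\Phi\,v\vdash\mathsf{wp}_E\ v\ \{\Phi\}$.
- **wp-mono.** For $E\subseteq E'$: $\ \mathsf{wp}_E\ \mu\ \{\Phi\} * (\forall v.\ \Phi\,v\mathrel{-\!\!*}\ \Rrightarrow_{E'}\Phi'\,v)\vdash\mathsf{wp}_{E'}\ \mu\ \{\Phi'\}$.
- **wp-pupd.** $\mathsf{pupd}_E\ \mathsf{wp}_E\ \mu\ \{\Phi\}\vdash\mathsf{wp}_E\ \mu\ \{\Phi\}$.
- **wp-bind.** $\mathsf{wp}_E\ \mu\ \{v.\ \mathsf{wp}_E\ K[v]\ \{\Phi\}\}\vdash\mathsf{wp}_E\ K[\mu]\ \{\Phi\}$.
- **wp-atomic.** If $\mu$ is supported on atomic expressions, then

$$\Rrightarrow_{E_1,E_2}\mathsf{wp}_{E_2}\ \mu\ \{v.\ \Rrightarrow_{E_2,E_1}\Phi\,v\}\ \vdash\ \mathsf{wp}_{E_1}\ \mu\ \{\Phi\}.$$

Since $\Rrightarrow_E$ entails $\mathsf{pupd}_E$, wp-pupd also eliminates ordinary updates. The Coneris axioms for heap operations, sampling and tapes carry over by Theorem 4.3.

**Revealing a sample.** A proof may learn some or all of a hidden outcome, and distribute credits when it does so.

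- **wp-reveal.** If $\mu=\sum_i p_i\mu_i$ is a finite convex combination of beliefs with all $p_i>0$, then

$$↯\Big(\sum_i p_i\varepsilon_i\Big) * \big(\forall i.\ ↯\varepsilon_i\mathrel{-\!\!*}\mathsf{wp}_E\ \mu_i\ \{\Phi\}\big)\ \vdash\ \mathsf{wp}_E\ \mu\ \{\Phi\}.$$

**Stepping a belief.** For a state fragment $\eta$, let $\mathsf{own}(\eta)$ be the separating conjunction of the points-to assertions for its entries. Let $R$ be a set of tuples $(\mu',\eta',\vec f,\varepsilon')$. We write $(\mu,\eta,\varepsilon)\to R$ if the following holds: for every state $\eta\uplus\sigma$, there are a splitting of $(\mu,\eta\uplus\sigma)$ with successor states $\eta_i\uplus\sigma$, and budgets $\varepsilon_i$ of cost at most $\varepsilon$, such that every $(\mu_i,\eta_i,\vec f_i,\varepsilon_i)$ lies in $R$. This is a pure statement about one reduction step.

- **wp-step.** If $\mu$ is not a value, then $\mathsf{wp}_E\ \mu\ \{\Phi\}$ follows from

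$$\begin{aligned}
&\Rrightarrow_{E,\emptyset}\exists\eta,\varepsilon,R.\ \big((\mu,\eta,\varepsilon)\to R\big) * \mathsf{own}(\eta) * ↯\varepsilon\ *\\
&\quad\triangleright\forall(\mu',\eta',\vec f,\varepsilon')\in R.\ \mathsf{own}(\eta') * ↯\varepsilon'\mathrel{-\!\!*}\ \Rrightarrow_{\emptyset,E}\mathsf{wp}_E\ \mu'\ \{\Phi\} * \mathsf{forks}(\vec f).
\end{aligned}$$

Here $\mathsf{forks}(\vec f)$ is the separating conjunction of $\mathsf{wp}\ f\ \{\mathsf{True}\}$ over $f\in\vec f$.

**Derived rules.** Taking $\eta=\emptyset$, $\varepsilon=0$ and a singleton $R$ gives the usual fork rule, from which the parallel composition rule follows by its standard derivation. The same choices give a rule for local steps that reveal nothing.

- **wp-hide.** If $\mu,\mu'$ are beliefs and $\mathsf{step}(\mu,\sigma)=\mu'\otimes\delta_\sigma\otimes\delta_{[\,]}$ for all $\sigma$, then $\triangleright\mathsf{wp}_E\ \mu'\ \{\Phi\}\vdash\mathsf{wp}_E\ \mu\ \{\Phi\}$.

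Finally, wp-atomic followed by wp-reveal gives the rule that postpones the distribution of credits.

- **wp-late.** If $\mu$ is supported on atomic expressions, then $\mathsf{wp}_{E_1}\ \mu\ \{\Phi\}$ follows from

$$\Rrightarrow_{E_1,E_2}\exists F.\ ↯\mathbb E_\mu[F] * \forall e\in\operatorname{supp}\mu.\ ↯F(e)\mathrel{-\!\!*}\mathsf{wp}_{E_2}\ e\ \{v.\ \Rrightarrow_{E_2,E_1}\Phi\,v\}.$$

The function $F$ may depend on the contents of the opened invariants. It is fixed before the proof learns $e$.

## 5 Modular Specifications with Private Samples

Li et al. [2025, §5] specify a counter whose increment adds a random number. Their specifications have two logical actions: one distributes credits over the sample, and a later one updates the counter. Other threads may change the counter in between. In Lateris the two actions can be merged.

**Samplers.** For a finitely supported probability distribution $\nu$ on integers, define

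$$\mathsf{sampler}(s,\nu)\triangleq\Box\,\forall E,K,\Phi.\ (K[\nu]\text{ is a belief})\Rightarrow\big(\mathsf{wp}_E\ K[\nu]\ \{\Phi\}\mathrel{-\!\!*}\mathsf{wp}_E\ K[s\,()]\ \{\Phi\}\big).$$

The three sampling methods considered by Li et al. satisfy this specification with $\nu$ uniform on $\{0,1,2,3\}$. None needs a tape annotation.

```
s1 ≜ λ_. rand 3
s2 ≜ λ_. 2 * rand 1 + rand 1
s3 ≜ rec f _ = let x = rand 4 in if x < 4 then x else f ()
```

For `s1` and `s2`, all executions proceed in lockstep and differ only in literals. Repeated use of wp-hide therefore reaches $K[\nu]$.

For `s3`, use Löb induction. Apply wp-hide until the test has been evaluated to a Boolean. Then use wp-reveal, with all budgets zero, to separate $x<4$ from $x=4$. The first belief steps to $K[\nu]$. The second steps to $K[\mathsf{s3}\,()]$, where the induction hypothesis applies.

**The counter.** Let $\mathsf{incr}\ s\ c\triangleq\mathsf{faa}\ c\ (s\,())$. As in Coneris, $\mathsf{counter}\ \iota\ c$ is an invariant named $\iota$ containing $\exists z.\ c\mapsto z * \mathsf{cauth}\ z$, where $\mathsf{cauth}\ z$ is the authoritative ghost copy of the value. The client supplies one view shift,

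$$\begin{aligned}
A\triangleq\forall z.\ \mathsf{cauth}\ z\mathrel{-\!\!*}\ &\Rrightarrow_{E,\emptyset}\exists F.\ ↯\mathbb E_\nu[F]\ *\\
&\forall x\in\operatorname{supp}\nu.\ ↯F(x)\mathrel{-\!\!*}\ \Rrightarrow_{\emptyset,E}\mathsf{cauth}\,(z+x) * Q\,z\,x.
\end{aligned}$$

The specification is

$$\{\mathsf{counter}\ \iota\ c * \mathsf{sampler}(s,\nu) * A\}\ \ \mathsf{incr}\ s\ c\ \ \{z.\ \exists x.\ Q\,z\,x\}_{E\uplus\{\iota\}}.$$

To prove it, use the sampler specification with $K=\mathsf{faa}\ c\ [\,\cdot\,]$, and then wp-late with $E_2=\emptyset$. Opening the counter invariant gives $z$, and the first half of $A$ gives $F$ and the credits. For each $x$, execute the `faa`, run the second half of $A$, and close the invariant.

A client can thus choose its credit distribution knowing the counter's value at the linearization point, even when the sampler runs for unboundedly many steps.

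## 6 Case Study: A Conciliator

A conciliator lets $n$ threads propose values and, with good probability, returns the same value to all of them. We verify the probabilistic-write conciliator [Chor et al. 1994; Aspnes 2010]. The algorithm and its bound are classical.

```
propose r v ≜
  let d = ref None in
  (rec loop _ = match !r with
     | Some w ⇒ w
     | None   ⇒ (if rand N = 0 then r else d) ← Some v; loop ()
   end) ()
```

We use two standard ghost resources, leaving their names implicit.

- An exclusive token $\mathsf{pending}$ can be updated to a persistent $\mathsf{decided}(w)$. It is incompatible with $\mathsf{decided}(w)$, and any two decided values agree.
- The resource $\mathsf{tickets}(k)$ splits additively and implies $k\le n$.

**Proposition 6.1.** *From $r\mapsto\mathsf{None} * ↯(1-q^{n-1})$, one can allocate $\mathsf{tickets}(n)$ and a persistent assertion $\mathsf{conc}(r)$ such that, for all $v$,*

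$$\{\mathsf{conc}(r) * \mathsf{tickets}(1)\}\ \mathsf{propose}\ r\ v\ \{w.\ \mathsf{decided}(w)\}.$$

*Proof.* Let $\mathsf{conc}(r)$ be an invariant containing

$$\begin{aligned}
&\big(r\mapsto\mathsf{None} * \mathsf{pending} * ↯(1-q^{n-1})\big)\ \lor\\
&\big(\exists w,\ 0\le k<n.\ \ r\mapsto\mathsf{Some}\ w * \mathsf{decided}(w) * \mathsf{tickets}(n-k) * ↯(1-q^k)\big).
\end{aligned}$$

We verify the loop by Löb induction, with precondition $d\mapsto\_ * (\mathsf{tickets}(1)\lor\exists w.\ \mathsf{decided}(w))$.

If the load returns $\mathsf{Some}\ w$, the invariant supplies the postcondition. If it returns $\mathsf{None}$, the invariant holds $\mathsf{pending}$, so the thread still has its ticket. By wp-bind and wp-hide, we reach the belief that stores $\mathsf{Some}\ v$ to $r$ with probability $p$ and to $d$ with probability $q$. Apply wp-late and open the invariant.

*First disjunct.* Take $F=0$. A store to $d$ leaves the invariant unchanged, and the thread keeps its ticket. For a store to $r$, update $\mathsf{pending}$ to $\mathsf{decided}(v)$, deposit the ticket, and close the invariant with $k=n-1$.

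*Second disjunct.* The thread's ticket implies $k\ge1$. Let $F$ be $1$ on the store to $r$ and $1-q^{k-1}$ on the store to $d$. Its mean is

$$p+q(1-q^{k-1})=1-q^k,$$

which the invariant pays. The store to $r$ is excluded by $↯1$. After the store to $d$, deposit the ticket, keep a copy of $\mathsf{decided}(w)$, and close the invariant with $k-1$.

In every case the loop precondition holds again. ∎

**Tightness.** Give the threads distinct inputs and bring each to its first store. Then run them cyclically, one loop iteration at a time, with each turn starting at the store. Almost surely some thread writes to $r$, and it reads back its own input. Each other thread performs one more store and reads back its own input if that store goes to $r$. So they disagree with probability $1-q^{n-1}$. Iterations have a fixed length, so an oblivious scheduler can follow this schedule.

*Proof of Theorem 4.4.* Choose $N$ with $p<\delta$, and take

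```
let r = ref None in
let (a, b) = (propose r 0 ||| propose r 1) in a = b
```

Proposition 6.1 with $n=2$ and the parallel composition rule give the bound $p$.

A fully informed scheduler runs each proposer until its next step is a store to $r$, and suspends it there. Both reach this point almost surely, since $r$ remains $\mathsf{None}$. It then completes the first proposal, the second proposal, and the rest of the program. The result is $\mathsf{false}$ with probability $1$. By Coneris adequacy, no Coneris bound is below $1$. ∎

## 7 Semantic Model and Soundness

### 7.1 Model

We reuse three ingredients from the model of Coneris [Li et al. 2025, §7].

The first is the *state interpretation* $S(\sigma,\varepsilon)$, the authoritative counterpart of points-to assertions and credits. The assertion $S(\sigma,\varepsilon) * ↯\varepsilon$ can be allocated when $\varepsilon<1$, and the following laws hold.

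- **(S1)** $S(\sigma_0,\varepsilon) * \mathsf{own}(\eta)$ implies $\sigma_0=\eta\uplus\sigma$ for some $\sigma$. It can be updated to $S(\eta'\uplus\sigma,\varepsilon) * \mathsf{own}(\eta')$ for any $\eta'$ disjoint from $\sigma$ with $\operatorname{dom}\eta\subseteq\operatorname{dom}\eta'$.
- **(S2)** $S(\sigma,\varepsilon_0) * ↯\varepsilon$ implies $\varepsilon_0=\alpha+\varepsilon$ for some remainder $\alpha\ge0$. It can be updated to $S(\sigma,\alpha+\varepsilon') * ↯\varepsilon'$ whenever $\alpha+\varepsilon'<1$.

The second is *erasability*. A distribution $\theta$ on states is erasable at $\sigma$ if starting from a state drawn from $\theta$, instead of from $\sigma$, leaves the distribution of the thread pool after $n$ steps unchanged. This must hold for every initial pool, every Coneris scheduler and every $n$. The case $n=0$ gives $|\theta|=1$.

The third is the *state step precondition* $\mathsf{sstep}$, which we now generalize.

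**Belief updates.** For a predicate $\Psi$ on triples $(\mu,\sigma,\varepsilon)$, let $U(\mu,\sigma,\varepsilon)\{\Psi\}$ be the least predicate that follows from each of these conditions:

1. $\varepsilon\ge1$.
2. $\Psi(\mu,\sigma,\varepsilon)$.
3. $\forall\varepsilon'>\varepsilon.\ U(\mu,\sigma,\varepsilon')\{\Psi\}$.
4. $\theta$ is erasable at $\sigma$, $F\ge0$, $\mathbb E_\theta[F]\le\varepsilon$, and $\forall\sigma'\in\operatorname{supp}\theta.\ U(\mu,\sigma',F(\sigma'))\{\Psi\}$.
5. $\Rrightarrow_\emptyset U(\mu,\sigma,\varepsilon)\{\Psi\}$.
6. $\mu=\sum_i p_i\mu_i$ as in wp-reveal, $\sum_i p_i\varepsilon_i\le\varepsilon$, and $\forall i.\ U(\mu_i,\sigma,\varepsilon_i)\{\Psi\}$.

Clauses 1–4, without the argument $\mu$, define $\mathsf{sstep}$. Coneris then sets

$$\mathsf{pupd}_E\,P\triangleq\forall\sigma,\varepsilon.\ S(\sigma,\varepsilon)\mathrel{-\!\!*}\ \Rrightarrow_{E,\emptyset}\mathsf{sstep}(\sigma,\varepsilon)\{\sigma',\varepsilon'.\ \Rrightarrow_{\emptyset,E}S(\sigma',\varepsilon') * P\}.$$

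**Weakest precondition.** We define

$$\mathsf{wp}_E\ \mu\ \{\Phi\}\triangleq\forall\sigma,\varepsilon.\ S(\sigma,\varepsilon)\mathrel{-\!\!*}\ \Rrightarrow_{E,\emptyset}U(\mu,\sigma,\varepsilon)\{C_{E,\Phi}\}.$$

For a value $v$, the continuation $C_{E,\Phi}(v,\sigma,\varepsilon)$ is $\Rrightarrow_{\emptyset,E}S(\sigma,\varepsilon) * \Phi\,v$. For a non-value $\mu$, the continuation $C_{E,\Phi}(\mu,\sigma,\varepsilon)$ asserts that there is a splitting of $(\mu,\sigma)$, with budgets of cost at most $\varepsilon$, such that

$$\forall i.\ \triangleright U(\mu_i,\sigma_i,\varepsilon_i)\big\{\mu',\sigma',\varepsilon'.\ \Rrightarrow_{\emptyset,E}S(\sigma',\varepsilon') * \mathsf{wp}_E\ \mu'\ \{\Phi\} * \mathsf{forks}(\vec f_i)\big\}.$$

The least fixed point $U$ is nonexpansive in $\Psi$, and all recursive occurrences of $\mathsf{wp}$ are under $\triangleright$. Hence this guarded definition has a unique solution. We call the two occurrences of $U$ the *outer* and the *inner* update.

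**Lemma 7.1.**

- *(a) $U(\mu,\sigma,\varepsilon)\{\Psi\} * (\forall x.\ \Psi\,x\mathrel{-\!\!*}\Psi'\,x)\vdash U(\mu,\sigma,\varepsilon)\{\Psi'\}$. It suffices to let $x$ range over triples whose belief is supported within $\operatorname{supp}\mu$.*
- *(b) $U(x)\{y.\ U(y)\{\Psi\}\}\vdash U(x)\{\Psi\}$.*
- *(c) $U(\mu,\sigma,\varepsilon)\{\mu',\sigma',\varepsilon'.\ \Psi(K[\mu'],\sigma',\varepsilon')\}\vdash U(K[\mu],\sigma,\varepsilon)\{\Psi\}$.*
- *(d) $\mathsf{sstep}(\sigma,\varepsilon)\{\Psi(\mu,\cdot,\cdot)\}\vdash U(\mu,\sigma,\varepsilon)\{\Psi\}$.*

*Proof.* Use induction on the fixed point on the left. Clause 2 is immediate, and every other clause is matched by the same clause on the right. In (a), the branches are joined by $\forall$, so the wand is available in each of them, and no clause enlarges the support. In (c), clause 6 uses $K[\sum_i p_i\mu_i]=\sum_i p_iK[\mu_i]$. ∎

*Proof of Theorem 4.3.* The Coneris weakest precondition differs from ours in two ways. It uses $\mathsf{sstep}$ in place of $U$. In place of a splitting, it requires $e$ to be reducible and assigns budgets of mean at most $\varepsilon$ to the outcomes of $\mathsf{step}(e,\sigma)$.

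Use Löb induction, and convert both state steps by Lemma 7.1(a,d). By (L1), the individual outcomes of a reducible expression form a splitting with $\sum_i p_i=1$, so its cost is the mean budget. The induction hypothesis converts the weakest preconditions of the successor and of the forked threads. ∎

**Lemma 7.2.** *The rules of Section 4.2 are valid.*

*Proof.* We use Lemma 7.1(a) throughout to reason under $U$.

*wp-val.* Switch to the empty mask, use clause 2, and restore the mask.

*wp-mono.* Use Löb induction. Shrink the mask from $E'$ to $E$, and carry the update that restores it to the closing update of $C$. There, apply the wand in the value case and the induction hypothesis otherwise.

*wp-pupd.* Convert the state step by Lemma 7.1(d). Its continuation yields $S$ and a weakest precondition. Applying the latter to the former gives $\Rrightarrow_\emptyset U\{C_{E,\Phi}\}$. Conclude by clause 5 and Lemma 7.1(b).

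*wp-bind.* Use Löb induction, and put $\Phi'\,v=\mathsf{wp}_E\ K[v]\ \{\Phi\}$. By Lemma 7.1(b,c), it suffices to derive $U(K[\mu],\sigma,\varepsilon)\{C_{E,\Phi}\}$ from $C_{E,\Phi'}(\mu,\sigma,\varepsilon)$. If $\mu$ is a value, unfold $\Phi'$ and use clause 5. Otherwise use clause 2. By (L2), applying $K$ to the given splitting yields a splitting of $(K[\mu],\sigma)$ with the same cost. Lemma 7.1(c) and the induction hypothesis handle the inner update.

*wp-atomic.* Compose the update from $E_1$ to $E_2$ with the opening update of the premise. Keep the premise's outer update, splitting and inner update. Supports do not grow, so the stepped belief is still supported on atomic expressions. Each $\mu_i$ is then a belief on values, hence a single value $v$, and the inner update cannot change it.

At the end of the inner update, apply the resulting $\mathsf{wp}_{E_2}\ v$ to the resulting $S$. By clause 5 and Lemma 7.1(b), its outer update merges into the current inner update. We are left with

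$$\Rrightarrow_{\emptyset,E_2}S * (\Rrightarrow_{E_2,E_1}\Phi\,v) * \mathsf{forks}(\vec f_i).$$

Compose the two mask changes and use wp-val.

*wp-reveal.* Let $\alpha$ be the remainder from (S2). Switch to the empty mask and apply clause 6 with budgets $\alpha+\varepsilon_i$. Branches with budget at least $1$ follow from clause 1. In the other branches, use clause 5, restore the mask, obtain $↯\varepsilon_i$ by (S2), and unfold the weakest precondition supplied by the premise.

*wp-step.* Run the premise's opening update. By (S1) and (S2), the current state is $\eta\uplus\sigma$ and the current budget is $\alpha+\varepsilon$. Use clause 2 and the splitting given by $(\mu,\eta,\varepsilon)\to R$, with budgets $\alpha+\varepsilon_i$. Its cost is at most $\alpha+\varepsilon$. Under the later, use clause 1 if $\alpha+\varepsilon_i\ge1$. Otherwise use clause 2, obtain $\mathsf{own}(\eta_i) * ↯\varepsilon_i$ by (S1) and (S2), and apply the rest of the premise. ∎

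### 7.2 Soundness

Fix a $\sim$-scheduler $\zeta$. A *belief configuration* $b=(\vec\mu,\sigma)$ denotes the distribution obtained by drawing each thread independently from its belief. We extend $\mathsf{fail}_n$ and $\mathsf{pick}_n$ to belief configurations by taking expectations. Both are then affine in each $\mu_j$.

Call $b$ *$m$-visible* if $m\le|b|$ and $\mu_j$ is a point mass for all $j\ge m$. In that case $\mathsf{obs}_m$ is constant on the support of $b$. Badness and idleness are constant on the support of every $b$, because values form singleton classes.

**Lemma 7.3 (Factorization).** *Let $b=(\vec\mu,\sigma)$.*

- *(a) If $b$ is $m$-visible, then $\mathsf{fail}_{n+1}(\xi,m,b)=\mathbb E_{(\xi',j)\leftarrow\zeta(\xi,\mathsf{obs}_m b)}\,\mathsf{pick}_n(\xi',j,b)$.*
- *(b) If $j$ is idle, then $\mathsf{pick}_n(\xi,j,b)=\mathsf{fail}_n(\xi,|b|,b)$.*
- *(c) If $j$ is not idle, take any splitting of $(\mu_j,\sigma)$, with components $(p_i,\mu'_i,\sigma_i,\vec f_i)$. Obtain $b_i$ from $b$ by replacing $\mu_j$ with $\mu'_i$, replacing $\sigma$ with $\sigma_i$, and appending $\vec f_i$. Then $b_i$ is $|b|$-visible, and*

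$$\mathsf{pick}_n(\xi,j,b)=1-\sum_i p_i+\sum_i p_i\,\mathsf{fail}_n(\xi,|b|,b_i).$$

*Proof.* In (a), the scheduler's distribution is the same throughout the support of $b$, so the two expectations commute. Part (b) is the definition. In (c), the outcome of thread $j$ is independent of the other threads, which are unchanged. Multiplying the splitting equation by $\bigotimes_{k\ne j}\mu_k$ shows that the next configuration has subdistribution $\sum_i p_ib_i$. Substitute this into the definition of $\mathsf{pick}_n$. ∎

**Lemma 7.4 (Erasure).** *If $\theta$ is erasable at $\sigma$, then replacing $\sigma$ by a state drawn from $\theta$ preserves $\mathsf{fail}_n$ and $\mathsf{pick}_n$ in expectation.*

*Proof.* By linearity, it suffices to consider a single thread pool. Put an extra non-value thread in front of it. Consider the Coneris scheduler that stores $(\xi,m)$, runs $\zeta$ on the other threads, and adds $1$ to the chosen index. It does not read tapes, and it never runs the extra thread. So the Coneris execution never stops because of a returning main thread, and it coincides with our execution of the original pool.

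Now $1-\mathsf{fail}_n$ is the probability of an event on the resulting thread pool. Erasability preserves this probability, and $|\theta|=1$. For $\mathsf{pick}_n$, give the scheduler an initial state in which it chooses $j$, and run $n+1$ steps. ∎

We use the standard Iris update modality, without later credits [Jung et al. 2018; Iris Team 2026]. Write $W_E$ for world satisfaction together with the token for mask $E$. The following facts hold for pure $A$ and $k\ge1$.

- **(I1)** When proving $\triangleright^kA$, one may exchange $W_{E_1} * (\Rrightarrow_{E_1,E_2}P)$ for $W_{E_2} * P$.
- **(I2)** $\forall x.\ \triangleright^kA(x)\vdash\triangleright^k\forall x.\ A(x)$.
- **(I3)** $W_\top$ can be allocated, and if $\triangleright^kA$ is provable then $A$ is true.

Fact (I1) follows by unfolding the modality, since both the basic update and the except-zero modality can be eliminated on the goal $\triangleright^kA$.

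**Lemma 7.5.** *Let $k\ge1$. Let $g(\mu,\sigma)\in[0,1]$ be affine in $\mu$ and preserved in expectation by erasable updates of $\sigma$. Put*

$$T(\mu,\sigma,\varepsilon)\triangleq W_\emptyset\mathrel{-\!\!*}\triangleright^k\big(g(\mu,\sigma)\le\varepsilon\big).$$

*Then $U(\mu,\sigma,\varepsilon)\{T\}\vdash T(\mu,\sigma,\varepsilon)$.*

*Proof.* We check that $T$ is closed under the clauses of $U$. Clause 1 holds because $g\le1$, clause 2 is trivial, and clause 5 is (I1). In the remaining clauses, (I2) collects the inequalities for all branches under $\triangleright^k$. For clause 3, take the infimum over $\varepsilon'$. For clauses 4 and 6, average the inequalities and use the respective hypothesis on $g$. ∎

Let $\Phi_0=\varphi$, and let $\Phi_j=\mathsf{True}$ for $j>0$. Write $\mathsf{wps}(\vec\mu)$ for the separating conjunction of the assertions $\mathsf{wp}\ \mu_j\ \{\Phi_j\}$.

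**Lemma 7.6.** *For all $n,\xi,m,\varepsilon$ and all $m$-visible $b=(\vec\mu,\sigma)$,*

$$W_\top * S(\sigma,\varepsilon) * \mathsf{wps}(\vec\mu)\ \vdash\ \triangleright^{n+1}\big(\mathsf{fail}_n(\xi,m,b)\le\varepsilon\big).$$

*Proof.* We use induction on $n$.

For $n=0$, there is nothing to show unless $\mu_0$ is a value $v$ violating $\varphi$. In that case, unfold its weakest precondition using (I1), and apply Lemmas 7.1(a) and 7.5 with $g=1$ and $k=1$. The continuation gives $\varphi(v)$, a contradiction.

For $n+1$, by Lemma 7.3(a) and (I2) it suffices to prove

$$\triangleright^{n+2}\big(\mathsf{pick}_n(\xi',j,b)\le\varepsilon\big)$$

for each $\xi'$ and $j$. If $j$ is idle, use Lemma 7.3(b) and the induction hypothesis.

Otherwise, unfold the weakest precondition of thread $j$. Eliminate its outer update by Lemmas 7.1(a) and 7.5 with $k=n+2$. Here $g$ is $\mathsf{pick}_n(\xi',j,\cdot)$, regarded as a function of the $j$-th belief and the state. Lemma 7.4 shows that this $g$ qualifies. Rename the updated configuration and budget to $b$ and $\varepsilon$. Thread $j$ is still a non-value, so the continuation provides a splitting of cost at most $\varepsilon$. By Lemma 7.3(c) and (I2), it remains to prove, for each $i$,

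$$\triangleright^{n+2}\big(\mathsf{fail}_n(\xi',|b|,b_i)\le\varepsilon_i\big).$$

Remove one later from the goal and from the continuation. Eliminate the inner update in the same way, with $k=n+1$ and $g$ given by $\mathsf{fail}_n(\xi',|b|,\cdot)$. By (I1), the closing update returns $W_\top$, the state interpretation, and weakest preconditions for thread $j$ and its forked threads. We still own those of the other threads. The configuration is $|b|$-visible because $j<|b|$, so the induction hypothesis applies. ∎

*Proof of Theorem 4.1.* The case $\varepsilon=1$ is trivial. Otherwise, allocate $W_\top * S(\sigma,\varepsilon) * ↯\varepsilon$. The triple gives $\mathsf{wp}\ e\ \{\varphi\}$. Lemma 7.6 and (I3) yield $\mathsf{fail}_n(\xi,0,([e],\sigma))\le\varepsilon$ for every $\zeta,\xi,\sigma$ and $n$. ∎

## 8 Completeness

We compute the largest error that a scheduler can force from a belief configuration, and keep that many credits in an invariant. Tracking the entire configuration in one invariant follows the approach of Hostert et al. [2026]. Our invariant tracks the scheduler's knowledge of the configuration.

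### 8.1 The Optimal Scheduler

Call $b=(\vec\mu,\eta)$ *self-contained* if $\eta$ has no tapes, and all expressions and stored values in $b$ are plain and mention only locations in $\operatorname{dom}\eta$. For a location $a\notin\operatorname{dom}\eta$, let $\mathsf{step}_a$ be $\mathsf{step}$ with allocation returning $a$.

A plain expression accesses only locations that it mentions, and inspects their names only by equality. The reduction rules therefore give three facts for self-contained $b$.

- **(P1)** Applying $\mathsf{step}_a$ to a thread preserves self-containment.
- **(P2)** $\mathsf{step}(\mu_j,\eta\uplus\sigma)$ is $\mathsf{step}_a(\mu_j,\eta)$ with $\sigma$ added to each resulting state, where $a$ is the allocator's choice in $\eta\uplus\sigma$.
- **(P3)** A permutation $\pi$ of locations maps $\mathsf{step}_a(\mu_j,\eta)$ to $\mathsf{step}_{\pi a}(\pi\mu_j,\pi\eta)$.

For non-idle $j$, group the outcomes $(e',\eta',\vec f)$ of $\mathsf{step}_a(\mu_j,\eta)$ by their visible part $o=([e']_\sim,\eta',\vec f)$. For each group, let $p_o>0$ be its mass, $\mu_o$ the conditional distribution of $e'$, and $\eta_o,\vec f_o$ its heap and forked threads. Each $\mu_o$ is a belief. We call this decomposition the *canonical splitting*, and form the successors $b_o$ as in Lemma 7.3(c).

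On self-contained configurations, define

$$\begin{aligned}
V_0(b)&=[b\text{ is bad}],\\
Q_n(b,j,a)&=1-\sum_o p_o+\sum_o p_oV_n(b_o),\\
V_{n+1}(b)&=\max\big(\{V_n(b)\}\cup\{Q_n(b,j,a)\mid j\text{ not idle}\}\big).
\end{aligned}$$

The last line does not depend on the choice of $a\notin\operatorname{dom}\eta$. To see this, we show by induction that $V_n$ is well defined and permutation invariant. For $V_0$, this is the hypothesis on $\varphi$. If it holds for $V_n$, then (P3) and the invariance of $\sim$ give $Q_n(\pi b,j,\pi a)=Q_n(b,j,a)$. The transposition of two locations outside $\operatorname{dom}\eta$ fixes $b$, so $Q_n$ is independent of $a$. Hence $V_{n+1}$ is well defined and invariant.

The values $V_n(b)$ lie in $[0,1]$ and are nondecreasing in $n$. Let $V(b)$ be their limit. Since the sums are finite, for all non-idle $j$ and all $a\notin\operatorname{dom}\eta$ we have

$$1-\sum_o p_o+\sum_o p_oV(b_o)\le V(b).\tag{1}$$

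Moreover, $V(b)=1$ whenever $b$ is bad.

**Lemma 8.1.** *For $e$ and $\varphi$ as in Theorem 4.2, $V([e],\emptyset)\le\mathsf{Err}_\sim(e,\varphi)$.*

*Proof.* Fix $n$. We construct a scheduler that maintains a number of remaining steps and a belief configuration, starting from $n$ and $([e],\emptyset)$.

With $k+1$ steps remaining at $b$, it chooses an index $j$ that attains the maximum defining $V_{k+1}(b)$. If the maximum is $V_k(b)$, it chooses an absent index and keeps $b$. After a non-idle choice, its next observation contains the class of thread $j$, the heap and the forked threads. These identify the group $o$ in the canonical splitting for the allocator's actual choice of $a$. The scheduler then continues from $b_o$.

Only finitely many internal states arise. On all other inputs, let the scheduler behave arbitrarily. This defines a $\sim$-scheduler.

Suppose $b$ is $m$-visible, and the internal state $\xi$ together with $\mathsf{obs}_m b$ makes the scheduler continue from $b$ with $k$ steps remaining. Then $\mathsf{fail}_k(\xi,m,b)=V_k(b)$. For $k=0$ this holds by definition. The inductive step is Lemma 7.3, applied to the canonical splitting. So the scheduler attains $V_n([e],\emptyset)$ from the empty state. Take the supremum over $n$. ∎

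### 8.2 Constructing the Derivation

*Proof of Theorem 4.2.* One direction is Theorem 4.1. For the other, suppose $\mathsf{Err}_\sim(e,\varphi)\le\varepsilon$.

We use a standard authoritative ghost map from thread indices to beliefs. It has an authoritative part $\mathsf{pool}(\vec\mu)$ and exclusive fragments $j\hookrightarrow\mu$. Together these imply $\mu_j=\mu$ and permit updating that entry. New entries can be allocated from the authoritative part. Define the timeless assertion

$$J\triangleq\exists\,b=(\vec\mu,\eta)\text{ self-contained}.\ \ \mathsf{pool}(\vec\mu) * \mathsf{own}(\eta) * ↯V(b).$$

By Lemma 8.1, $↯\varepsilon$ suffices to allocate $J$ as an invariant with $b=([e],\emptyset)$. We keep the fragment $0\hookrightarrow e$. Under this invariant, we prove by Löb induction that

$$\forall j,\mu.\quad j\hookrightarrow\mu\ \mathrel{-\!\!*}\ \mathsf{wp}\ \mu\ \{\Phi_j\}.\tag{2}$$

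Suppose $\mu$ is a value $v$. If $\Phi_j\,v$ holds, use wp-val. Otherwise $j=0$ and $v$ violates $\varphi$. Open $J$ using wp-pupd. Its configuration is bad, so it contains $↯1$, a contradiction.

Suppose $\mu$ is not a value. Apply wp-step, opening $J$ in its first update. We obtain $b=(\vec\mu,\eta)$ with $\mu_j=\mu$. Let $R$ consist of the tuples

$$(\mu_o,\ \eta_o,\ \vec f_o,\ V(b_o))$$

from the canonical splittings for thread $j$, over all $a\notin\operatorname{dom}\eta$. By (P2) and (1), we have $(\mu,\eta,V(b))\to R$. The invariant supplies $\mathsf{own}(\eta) * ↯V(b)$.

Under the later, we receive $\mathsf{own}(\eta_o) * ↯V(b_o)$ for one of these tuples. Update entry $j$ to $\mu_o$, and allocate entries for the threads in $\vec f_o$. By (P1), $b_o$ is self-contained, so we can close $J$ with it. The Löb hypothesis turns the fragments into the required weakest preconditions. The new threads have positive indices, so their postcondition is $\mathsf{True}$.

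This proves (2). Its instance for $0\hookrightarrow e$ gives the triple. ∎

## 9 Related Work

**Concurrent probabilistic program logics.** Lateris takes error credits from Eris [Aguirre et al. 2024], tapes from Clutch [Gregersen et al. 2024], and the structure of its weakest precondition from Coneris [Li et al. 2025]. Keeping credits in a shared invariant is also an idea from Coneris. Polaris [Tassarotti and Harper 2019], Probabilistic Concurrent Outcome Logic [Zilberstein et al. 2026] and Foxtrot [Li et al. 2026a] establish other probabilistic properties, under schedulers that may react to samples as soon as they are drawn.

**Restricted adversaries.** Fan et al. [2025] give a thread-local logic for first-order concurrent programs under oblivious scheduling, and their examples include a conciliator. Chen et al. [2026] use probabilistic independence to reason about oblivious nondeterministic choices in a first-order language. These logics can exploit the secrecy of shared memory, which Lateris cannot. Our bounds hold against schedulers that watch the whole heap, in a language with higher-order state and dynamically created threads. Chatzikokolakis and Palamidessi [2007] study hiding random choices from the scheduler in process calculi.

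**Delayed sampling and beliefs.** The closest precedent for wp-reveal is urn resolution in Elton [Li et al. 2026b], which also distributes credits after the sampling step. Elton uses symbolic values to hide samples from unknown sequential code, and those values may be stored in the heap. Our beliefs are local to a thread, need no program annotations, and can describe hidden control flow when the view permits it.

Belief states and their dynamic programming equations are classical in partially observed control [Åström 1965]. The independence behind Lemma 7.3 is a form of the product property of private-coin communication protocols; see Bar-Yossef et al. [2004]. Our contribution is to use these ideas to obtain a thread-local separation logic that is exact for every view.

**Completeness.** Hostert et al. [2026] and Liu [2026] establish completeness results for Iris-based logics, including Eris. Zhang et al. [2026] prove that logical atomicity is complete for linearizability. We claim no novelty for the global-invariant method or for completeness under full information. The new content of Theorem 4.2 lies in the coarser views, where Theorem 4.4 shows that the Coneris rules do not suffice.

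## 10 Conclusion

Lateris extends the adequacy theorem of Coneris to schedulers with any view of the running threads. It retains all Coneris triples and proves the optimal error bound for every plain program.

Two limitations remain. First, completeness is proved for whole programs without arrays or tapes, although adequacy covers both features. Second, Lateris is sound but not complete for fully oblivious schedulers. If `get` stores its sample in a fresh heap cell before the `cas`, the bound $p$ still holds for oblivious schedules, but every view exposes the sample. Hidden shared memory can also correlate the threads, so a complete logic for that setting would need a replacement for Lemma 7.3.
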